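\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\bR}{\overline R}
\newcommand{\bI}{\overline I}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Algebraic shifting and induced subcomplexes]{Algebraic Shifting
Increases the Relative Homology of Induced Subcomplexes}
\author{Claude}
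\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\subseteq K$ be simplicial complexes on $n$ vertices, and let
$\Delta$ denote exterior algebraic shifting over an arbitrary field. We prove
that, for all $j$ and $m$,
$$\sum_{\abs W=m}\beta_j(K_W,L_W)\le
  \sum_{\abs W=m}\beta_j(\Delta(K)_W,\Delta(L)_W),$$
where the subscript $W$ indicates an induced subcomplex. The case $m=n$ is
a theorem of Duval. The case $L=\emptyset$ is the conjectured inequality between
the graded Betti numbers of a Stanley--Reisner ideal and those of its
exterior shift.

In characteristic zero, the graded Betti numbers of the symmetric shift were
conjectured to lie between these two. We disprove this with a
complex on $24$ vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Kalai's exterior algebraic shifting replaces a simplicial complex $K$ by a
shifted complex $\Delta(K)$ that has the same face numbers and the same homology
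Betti numbers~\cite{BK}. Relative Betti numbers can change. Duval
\cite[Theorem~5.2]{Du}, proving a conjecture of Pardue, showed that they can only go up:
$\beta_j(K,L)\le\beta_j(\Delta(K),\Delta(L))$. R\"omer~\cite{Ro} later gave
an algebraic treatment of this inequality; see also the survey~\cite{Ka}.

Our main result (Theorem~\ref{th:main}) is that the inequality still holds
when each side is summed over the induced pairs on any fixed number of vertices.
Duval's theorem is the case in which all the vertices are used. The theorem holds in every
characteristic, and it allows any basis and any weight order in the definition of
shifting. There is a companion inequality for links (Corollary~\ref{th:links}).

By Hochster's formula, these sums are the graded Betti numbers of a quotient
of two Stanley--Reisner ideals, and Duval's theorem concerns those of
top internal degree. The other degrees are the subject of a well-known conjecture,
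already for a single complex. Write $\Delta^s(K)$ for the symmetric shift of
$K$, defined in characteristic zero, and $\Delta^c(K)$ for a combinatorial
shift. The conjecture, which grew out of work of Aramova, Herzog and Hibi and is
stated in this form in the introduction of~\cite{MH}, is that
\begin{equation}\label{eq:chain}
\beta^R_{i,m}(I_K)\le\beta^R_{i,m}(I_{\Delta^s(K)})\le
\beta^R_{i,m}(I_{\Delta(K)})\le\beta^R_{i,m}(I_{\Delta^c(K)})
\end{equation}
for all $i$ and $m$, where $R$ is the polynomial ring. Aramova, Herzog and
Hibi~\cite[Theorem~2.1]{AHH3} proved the first inequality. Murai and
Hibi~\cite{MH} proved the third, and also compared the two ends of the chain over any field.
To our knowledge, neither the middle inequality nor the weaker statement
$\beta^R_{i,m}(I_K)\le\beta^R_{i,m}(I_{\Delta(K)})$ had been decided. We prove
the weaker statement over every field (Corollary~\ref{th:graded}), and we show that
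the middle inequality is false (Theorem~\ref{th:counter}). This decides every comparison
in~\eqref{eq:chain}.

The difficulty in the main theorem is that a generic change of coordinates destroys induced
subcomplexes. We get around it by showing that the direct sum of the cochain
complexes of all induced pairs on $m$ vertices is one graded strand of a Cartan
complex, taken with respect to $n-m+1$ generic linear forms
(Lemma~\ref{th:iso}). This description makes no reference to the
vertices, so a standard Gr\"obner degeneration applies to it. The closest earlier
result is due to Nagel, R\"omer and Vinai~\cite{NRV}, who, following
Conca~\cite{Co}, showed that the generic Cartan homology of a quotient of the
exterior algebra weakly increases on passing to a generic initial ideal. The new
point is the identification of that homology with Betti numbers over the polynomial ring.

Sections~\ref{se:scx} and~\ref{se:shift} fix notation for complexes and for
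shifting. Section~\ref{se:rel} expresses relative homology through the Cartan
complex and carries out the degeneration. The main theorem and its corollaries
follow in Section~\ref{se:proof}. Section~\ref{se:sym} contains the counterexample.

\section{Simplicial complexes}\label{se:scx}

A \dfn{simplicial complex} on $[n]=\{1,\dots,n\}$ is a family of subsets of
$[n]$ closed under taking subsets. The family may be empty, and singletons
need not belong to it. We write $K_j$ for the set of faces of dimension $j$,
that is, of size $j+1$. For $W,U\subseteq[n]$, the \dfn{induced subcomplex}, the
\dfn{link} and the \dfn{Alexander dual} are
\begin{gather*}
K_W=\{F\in K: F\subseteq W\},\qquad
\lk_KU=\{F\subseteq[n]-U: F\cup U\in K\},\\
K^*=\{F: [n]-F\notin K\}.
\end{gather*}

Fix a field $\kk$. For $L\subseteq K$, the relative chain complex of $(K,L)$
over $\kk$ has basis $K-L$, with the empty face in dimension $-1$. The dimension
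of its $j$th homology is $\beta_j(K,L)$. In particular, $\beta_j(K,\emptyset)$ is
the $j$th reduced Betti number of $K$.

\begin{defn}
For $1\le m\le n$, let
$$B_{j,m}(K,L)=\sum_{\abs W=m}\beta_j(K_W,L_W).$$
Let $r_{j,m}(K,L)$ be the sum, over the same sets $W$, of the rank of the boundary
map of $(K_W,L_W)$ from dimension $j$ to dimension $j-1$.
\end{defn}

Counting the sets $W$ that contain a given face, we get
\begin{equation}\label{eq:ranks}
B_{j,m}(K,L)=\abs{K_j-L_j}\binom{n-j-1}{m-j-1}-r_{j,m}(K,L)-r_{j+1,m}(K,L).
\end{equation}

Let $R=\kk[x_1,\dots,x_n]$. The \dfn{Stanley--Reisner ideal} $I_K$ is generated
by the monomials $x_S=\prod_{v\in S}x_v$ with $S\notin K$. For a graded
$R$-module $N$, put $\beta^R_{i,m}(N)=\dim\Tor_i^R(N,\kk)_m$. Then
\begin{equation}\label{eq:hochster}
\beta^R_{i,m}(I_L/I_K)=B_{m-i-1,m}(K,L).
\end{equation}
For $L=\emptyset$ this is Hochster's formula~\cite{Ho}, and the general case has the
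same proof. In the squarefree multidegree $W$, the Koszul complex of $I_L/I_K$ is the
cochain complex of $(K_W,L_W)$. The other multidegrees carry no homology, because
they carry none for $R/I_K$ or $R/I_L$.

A complex is \dfn{shifted} if replacing a vertex of a face by a smaller vertex
outside that face always gives a face. If $K$ is shifted and nonempty, the formula of Aramova,
Herzog and Hibi~\cite{AHH2} for squarefree stable ideals, with the order of the variables reversed, reads
\begin{equation}\label{eq:stable}
\beta^R_{i,i+d}(I_K)=\sum_S\binom{n+1-d-\min S}{i},
\end{equation}
where $S$ runs over the minimal nonfaces of size $d$.

\section{Algebraic shifting}\label{se:shift}

Extending $\kk$ changes none of the numbers above. We therefore assume that $\kk$ contains
$n^2$ elements $\alpha_{iv}$ that are algebraically independent over the original
field; in particular, $\kk$ is infinite.

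Let $V$ be a vector space with basis $e_1,\dots,e_n$, and let $\Lambda$ be its
exterior algebra. For any basis $f_1,\dots,f_n$ of $V$, write $f_S$ for the product
of the $f_i$ with $i\in S$, in increasing order. Let $J_K\subseteq\Lambda$ be the ideal
spanned by the $e_S$ with $S\notin K$. The quotient $\Lambda[K]=\Lambda/J_K$ is the
\dfn{exterior face ring}. It is graded with $\deg e_v=1$.

\begin{defn}
Let $f=(f_1,\dots,f_n)$ be a basis of $V$. Let $w\in\mathbb Z^n$ be such that distinct sets $S$ of
the same size have distinct weights $w(S)=\sum_{i\in S}w_i$. The \dfn{leading set}
of a nonzero homogeneous element $\sum c_Sf_S$ is the set $S$ of largest weight with
$c_S\ne0$. Let $\Delta_{f,w}(K)$ consist of the sets that are not leading sets of
elements of $J_K$.

Now take $f_i=\sum_v\alpha_{iv}e_v$ and $w_i=-2^{n-i}$, so that weight order
is lexicographic order. The result is Kalai's \dfn{algebraically shifted complex}
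$\Delta(K)$, which is shifted~\cite[Theorem~3.1]{BK}.
\end{defn}

If $x$ has leading set $S$ and $i\notin S$, then $f_ix$ has leading set
$S\cup\{i\}$. Hence $\Delta_{f,w}(K)$ is a simplicial complex. It has as many faces
of each size as $K$, and $L\subseteq K$ implies
$\Delta_{f,w}(L)\subseteq\Delta_{f,w}(K)$. Nongeneric bases give the partial shifts
of~\cite{DJL}, among them the elementary steps of combinatorial shifting.

The following fact is well known for $\Delta$; see~\cite{Ka}.

\begin{lemma}\label{th:dual}
$\Delta_{f,w}(K^*)=\Delta_{f,w}(K)^*$.
\end{lemma}

\begin{proof}
If $x$ has leading set $S$ and $y$ has leading set $[n]-S$, then only the two leading
terms contribute to $xy$, so $xy\ne0$. But $J_KJ_{K^*}=0$. Thus
$S\notin\Delta_{f,w}(K)$ implies $[n]-S\in\Delta_{f,w}(K^*)$. This proves
$\Delta_{f,w}(K)^*\subseteq\Delta_{f,w}(K^*)$, and the two complexes have the same
number of faces.
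\end{proof}

\begin{ex}\label{ex:square}
Let $K$ be the cycle with edges $12,23,34,14$, and let $L=\emptyset$. The edges of
$\Delta(K)$ are $12,13,14,23$. The two complexes have the same homology. Every
induced subcomplex of $K$ on three vertices is a path, whereas $\Delta(K)$ induces a
cycle on $123$ and a disconnected graph on $234$. So $B_{0,3}$ and $B_{1,3}$ both
rise from $0$ to $1$.

The example also shows that one has to sum over $W$. The two missing edges of $K$
are disjoint and those of $\Delta(K)$ are not. Hence no relabeling of the vertices gives
$\beta_0(K_W,\emptyset)\le\beta_0(\Delta(K)_W,\emptyset)$ for all $W$ of size $2$.
\end{ex}

In characteristic zero there is a commutative counterpart of $\Delta$. Let $\Gin(I_K)$
be the generic initial ideal of $I_K$ for the reverse lexicographic order with
$x_1>\dots>x_n$. Replace each minimal generator $x_{i_1}x_{i_2}\cdots x_{i_d}$, where
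$i_1\le\dots\le i_d$, by $x_{i_1}x_{i_2+1}\cdots x_{i_d+d-1}$. The new monomials
generate the Stanley--Reisner ideal of the \dfn{symmetric shift} $\Delta^s(K)$, where
in this definition vertices are ordered oppositely to our convention for shifted complexes. The ideals
$\Gin(I_K)$ and $I_{\Delta^s(K)}$ have the same graded Betti numbers~\cite[Section~2]{AHH3}.

\section{Relative homology}\label{se:rel}

Throughout this section, fix $1\le m\le n$ and put
$$p=n-m+1,\qquad T=\kk[t_1,\dots,t_p].$$
Let $D_a$ be the dual space of $T_a$, with $D_a=0$ for $a<0$. For a linear form
$\ell\in T$, let $\ell^*\colon D_a\to D_{a-1}$ be the transpose of multiplication
by $\ell$.

\begin{defn}
Let $M$ be a graded $\Lambda$-module and let $g=(g_1,\dots,g_p)\in V^p$. The complex
$C(M,g)$ has terms and differential
$$C^d(M,g)=M_d\otimes D_{m-d},\qquad \delta_g=\sum_{i=1}^pg_i\otimes t_i^*.$$
Let $\rho_d(M,g)$ be the rank of $\delta_g\colon C^d\to C^{d+1}$.
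\end{defn}

This is the strand of internal degree $m$ in the Cartan complex of
$g$ with coefficients in $M$; see~\cite{AHH1,NRV}. Writing $g_i=\sum_vg_{iv}e_v$, we have
$$\delta_g=\sum_{v=1}^ne_v\otimes\ell_v^*,\qquad\text{where }
\ell_v=\sum_{i=1}^pg_{iv}t_i.$$
Call $g$ \dfn{general} if any $p$ of the forms $\ell_1,\dots,\ell_n$ are linearly
independent. The general tuples form a nonempty Zariski open subset of $V^p$. Put
$\ell_A=\prod_{v\in A}\ell_v$.

The first lemma is a classical fact about interpolation~\cite{CY}.

\begin{lemma}\label{th:basis}
Let $g$ be general, and let $Y\subseteq[n]$ have $p+a-1$ elements, where $a\ge0$.
Then the products $\ell_A$ with $A\subseteq Y$ and $\abs A=a$ form a basis of $T_a$.
\end{lemma}

\begin{proof}
There are $\binom{p+a-1}{a}=\dim T_a$ such products. For each $A$, the $p-1$ forms
indexed by $Y-A$ have a nonzero common zero $z_A\in\kk^p$. No form indexed by $A$
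vanishes at $z_A$, because $g$ is general. So, among the listed products, $\ell_A$ is the only
one that is nonzero at $z_A$. They are therefore linearly independent.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{th:iso}
Let $L\subseteq K$ and let $g$ be general. Then $C(J_L/J_K,g)$ is isomorphic to the
direct sum of the cochain complexes of the pairs $(K_W,L_W)$ with $\abs W=m$, with
$C^d$ corresponding to faces of size $d$. In particular,
$$\rho_d(J_L/J_K,g)=r_{d,m}(K,L).$$
\end{lemma}

\begin{proof}
The module $J_L/J_K$ has basis $\{e_F: F\in K-L\}$. So the dual of $C^d$ is the direct
sum of the spaces $e_F^*\otimes T_{m-d}$ over the faces $F\in K-L$ of size $d$. The
transpose of $\delta_g$ is
$$\partial(e_F^*\otimes h)=\sum_{v\in F,\ F-v\notin L}
(-1)^{\abs{\{u\in F:\,u<v\}}}\,e_{F-v}^*\otimes\ell_vh.$$
Let $d\le m$. The set $[n]-F$ has $n-d=p+(m-d)-1$ elements, so Lemma~\ref{th:basis} applies to it
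with $a=m-d$. Hence the elements
$$[F,W]=e_F^*\otimes\ell_{W-F},\qquad F\in K-L,\quad F\subseteq W,\quad\abs W=m,$$
form a basis of the dual complex. For $v\in F$ we have
$\ell_v\ell_{W-F}=\ell_{W-(F-v)}$, and so
$$\partial[F,W]=\sum_{v\in F,\ F-v\notin L}(-1)^{\abs{\{u\in F:\,u<v\}}}\,[F-v,W].$$
For each fixed $W$, this is the boundary map of $(K_W,L_W)$.
\end{proof}

Now we degenerate. The argument is the usual one for initial ideals
(compare~\cite{Co,NRV}), applied to two nested ideals at once.

\begin{lemma}\label{th:degen}
Let $L\subseteq K$, and put $K'=\Delta_{f,w}(K)$ and $L'=\Delta_{f,w}(L)$. Then
$r_{d,m}(K',L')\le r_{d,m}(K,L)$ for all $d$.
\end{lemma}

\begin{proof}
The function $\rho_d(J_L/J_K,\cdot)$ attains its maximum on a nonempty open subset of
$V^p$, and this subset contains a general tuple. So Lemma~\ref{th:iso} gives
\begin{equation}\label{eq:max}
\rho_d(J_L/J_K,g')\le r_{d,m}(K,L)\qquad\text{for every }g'\in V^p.
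\end{equation}

For each $S\notin L'$, choose a homogeneous element
$$h_S=f_S+\sum_{w(S')<w(S)}c_{S,S'}f_{S'}\in J_L,$$
and choose it in $J_K$ when $S\notin K'$. The $h_S$ form a basis of $J_L$, and those
with $S\notin K'$ form a basis of $J_K$. For $\tau\in\kk$, put
$$h_S(\tau)=e_S+\sum_{w(S')<w(S)}c_{S,S'}\,\tau^{w(S)-w(S')}e_{S'}.$$
These elements are linearly independent for every $\tau$. Let $J_L(\tau)$ be their span, and let $J_K(\tau)$ be the span of those with
$S\notin K'$. Then $J_L(0)=J_{L'}$ and $J_K(0)=J_{K'}$. For $\tau\ne0$, let
$\phi_\tau$ be the automorphism of $\Lambda$ with $\phi_\tau(f_i)=\tau^{-w_i}e_i$.
Since $h_S(\tau)=\tau^{w(S)}\phi_\tau(h_S)$, we have $J_L(\tau)=\phi_\tau(J_L)$ and
$J_K(\tau)=\phi_\tau(J_K)$.

Fix a general $g$ and put $\rho(\tau)=\rho_d(J_L(\tau)/J_K(\tau),g)$. Then
\begin{multline*}
\rho(\tau)=\dim\Bigl(\delta_g\bigl(J_L(\tau)_d\otimes D_{m-d}\bigr)
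+J_K(\tau)_{d+1}\otimes D_{m-d-1}\Bigr)\\
-\dim\bigl(J_K(\tau)_{d+1}\otimes D_{m-d-1}\bigr).
\end{multline*}
The first term is the rank of a matrix whose entries are polynomials in $\tau$, and
the second is constant. So $\rho(0)\le\rho(\tau)$ for some $\tau\ne0$. By
Lemma~\ref{th:iso} and~\eqref{eq:max},
$$r_{d,m}(K',L')=\rho(0)\le\rho(\tau)=\rho_d(J_L/J_K,\phi_\tau^{-1}g)
\le r_{d,m}(K,L).\qedhere$$
\end{proof}

\section{Proof of main theorem}\label{se:proof}

\begin{thm}\label{th:main}
Let $L\subseteq K$ be simplicial complexes on $[n]$, let $\kk$ be any field, and let
$1\le m\le n$. Then, for all $j$,
$$\sum_{\abs W=m}\beta_j(K_W,L_W)\le\sum_{\abs W=m}\beta_j(\Delta(K)_W,\Delta(L)_W).$$
More precisely, there are integers $c_j\ge0$ such that
$$B_{j,m}(\Delta(K),\Delta(L))=B_{j,m}(K,L)+c_j+c_{j+1}\qquad\text{for all }j.$$
The same holds with any $\Delta_{f,w}$ in place of $\Delta$.
\end{thm}

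\begin{proof}
Let $K'=\Delta_{f,w}(K)$ and $L'=\Delta_{f,w}(L)$, and set
$$c_j=r_{j,m}(K,L)-r_{j,m}(K',L').$$
Lemma~\ref{th:degen} says that $c_j\ge0$. Since $\abs{K_j-L_j}=\abs{K'_j-L'_j}$,
subtracting equation~\eqref{eq:ranks} for $(K,L)$ from the same equation for $(K',L')$
gives the result.
\end{proof}

\begin{cor}\label{th:graded}
Over any field, and for all $i$ and $m$,
$$\beta^R_{i,m}(I_L/I_K)\le\beta^R_{i,m}(I_{\Delta(L)}/I_{\Delta(K)}).$$
In particular, $\beta^R_{i,m}(I_K)\le\beta^R_{i,m}(I_{\Delta(K)})$ for every
simplicial complex $K$.
\end{cor}

\begin{proof}
For $1\le m\le n$, combine Theorem~\ref{th:main} with~\eqref{eq:hochster}. For other
$m$ the two sides are equal. The last assertion is the case of the pair formed by
the full simplex and $K$.
\end{proof}

\begin{cor}\label{th:links}
For all $j$ and all $0\le s<n$,
$$\sum_{\abs U=s}\beta_j(\lk_KU,\lk_LU)\le
\sum_{\abs U=s}\beta_j(\lk_{\Delta(K)}U,\lk_{\Delta(L)}U).$$
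\end{cor}

\begin{proof}
Let $W=[n]-U$. The map $F\mapsto W-F$ identifies, up to signs, the chain complex of
$(\lk_KU,\lk_LU)$ with the cochain complex of $((L^*)_W,(K^*)_W)$. So the left-hand side is
$B_{n-s-j-2,\,n-s}(L^*,K^*)$. Now apply Theorem~\ref{th:main} and Lemma~\ref{th:dual}.
\end{proof}

\section{Symmetric shifting}\label{se:sym}

In this section $\kk$ has characteristic zero. It remains to decide the middle inequality
of~\eqref{eq:chain}, which would be a strengthening of the last assertion of Corollary~\ref{th:graded}.

Let $\Gamma_1$ be the complex on the set $V_1$ of twelve vertices $u_i,a_i,b_i$
($i\in\mathbb Z/4$) with the eight facets
$$\{u_i,a_i,b_i\},\qquad\{u_i,a_{i+1},b_{i+1}\}.$$
It is a necklace of four discs, each made of two triangles, joined at the vertices
$u_i$. It has $20$ edges. Let $\Gamma_2$ be a copy of $\Gamma_1$ on a disjoint vertex set. Let
$\Gamma=\Gamma_1*\Gamma_2$ be the join, with its vertex set identified with $[24]$, and put
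$$K=\Gamma^*.$$
The complex $\Gamma$ has $64$ faces of size $6$, none larger, and $2\cdot20\cdot8=320$ faces of size
$5$. So $K$ has $64$ nonfaces of size $18$, none smaller, and $320$ of size $19$.
Moreover $I_K=I_1I_2$, where $I_1$ is generated by the eight monomials $x_{V_1-F}$ of degree $9$,
with $F$ a facet of $\Gamma_1$, and $I_2$ is defined in the same way from $\Gamma_2$.

We shall bound $\beta^R_{3,22}$ for the two shifts of $K$. The comparison comes down to
two ranks, one at most $117$ (Lemma~\ref{th:117}) and the other at least $118$
(Lemma~\ref{th:118}).

\begin{lemma}\label{th:117}
Let $\bR$ be the quotient of $R$ by $21$ generic linear forms, and let $\bI$ be the
image of $I_K$ in $\bR$. Then $\dim\bI_{19}\le117$.
\end{lemma}

\begin{proof}
Label the vertices of an octagon by the generators of $I_1$, in the cyclic order of the
facets. Label each edge, and the $2$-cell, by the least common multiple of the labels
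of its vertices. The edge labels are $x_{V_1-u_i}$ and $x_{V_1-\{a_i,b_i\}}$, and the
$2$-cell has label $x_{V_1}$. A nonempty subset of $V_1$ lies in at most two facets,
and if it lies in two then they are consecutive. So the cells whose labels divide a given
monomial form the whole octagon, an edge, a vertex, or the empty set. By the criterion of Bayer
and Sturmfels~\cite{BS}, the octagon supports a free resolution
$$0\to R(-12)\to R(-11)^4\oplus R(-10)^4\to R(-9)^8\to I_1\to0.$$
The entries of the left-hand map are $\pm x_{u_i}$ and $\pm x_{a_i}x_{b_i}$.

Thus $R/I_1$ has depth $21$, the generic linear forms are a regular sequence on it,
and the same matrices resolve the image $\bI_1$ of $I_1$ over $\bR$. The ring $\bR$ is
a polynomial ring in three variables, and the images of the $x_{u_i}$ generate its maximal
ideal. Hence $\Ext^3_{\bR}(\bR/\bI_1,\bR)\cong\kk(12)$. Let $N_1$ be the saturation of
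$\bI_1$. By local duality, $N_1/\bI_1$ is one-dimensional and lies in degree $9$.

It follows that $N_1$ is minimally generated by nine forms of degree $9$, and that
$\dim(N_1)_{10}=\dim(\bI_1)_{10}=8\cdot3-4=20$. Since $\bR/N_1$ has positive depth,
$N_1$ has a free resolution
$$0\to E_1\to\bR(-9)^9\to N_1\to0.$$
Here $E_1$ vanishes below degree $10$ and has dimension $27-20=7$ in degree $10$.

Define $N_2$ from $I_2$ in the same way. For $i\ge1$ we have
$\Tor_i(N_1,N_2)\cong\Tor_{i+1}(N_1,\bR/N_2)=0$. So the tensor product of the two
resolutions resolves $N_1\otimes_{\bR}N_2$. Its last term vanishes in degree $19$, and therefore
$$\dim(N_1\otimes_{\bR}N_2)_{19}=81\cdot3-2\cdot9\cdot7=117.$$
This space maps onto $(N_1N_2)_{19}$, which contains $\bI_{19}$.
\end{proof}

For the exterior shift we use complexes of sheaves of the kind that occur in the
Bernstein--Gelfand--Gelfand correspondence~\cite{EFS}. Let $f_i=\sum_v\alpha_{iv}e_v$ be the
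generic basis, and now let $p\in\{1,2,3\}$. Put
$$\pi_p=f_1\cdots f_p,\qquad\ell_v=\sum_{i=1}^p\alpha_{iv}t_i,$$
where $t_1,\dots,t_p$ are coordinates on $\PP=\PP^{p-1}$. For a finite-dimensional graded $\Lambda$-module $M$,
let $\cL(M)$ be the complex on $\PP$ whose $j$th term is $M_j\otimes\cO(j)$ and whose differential
is $\sum_{i\le p}f_i\otimes t_i=\sum_ve_v\otimes\ell_v$. We write $\HH$ for hypercohomology.

\begin{lemma}\label{th:bgg}
For every $s$,
$$\dim\pi_pM_{s-p}\ge\dim M_s-p\dim M_{s+1}-\dim\HH^s(\cL(M)(-s)).$$
\end{lemma}

\begin{proof}
Let $Z$ be the subspace of $M_s$ annihilated by $f_1,\dots,f_p$. Then
$\dim Z\ge\dim M_s-p\dim M_{s+1}$. If $p=1$, the hypercohomology group is
$Z/f_1M_{s-1}$, and we are done.

Let $p\ge2$, and consider the spectral sequence with
$E_1^{j,q}=M_j\otimes H^q(\cO(j-s))$. Nonzero terms occur only for $q=0$ and $j\ge s$,
or for $q=p-1$ and $j\le s-p$. So $E_2^{s,0}=Z$, and the only later differential
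involving this position is $d_p\colon E_p^{s-p,p-1}\to Z$. Its source is a quotient of
$M_{s-p}$, and its cokernel embeds in $\HH^s(\cL(M)(-s))$.

It is enough to show that the image of $d_p$ lies in $\pi_pM_{s-p}$. The spectral sequence is natural in $M$, regarded as
a module over the exterior algebra on $f_1,\dots,f_p$. Given $x\in M_{s-p}$, map the free
module on one generator of degree $s-p$ to $M$, sending the generator to $x$. The
part of degree $s$ of this free module is spanned by $\pi_p$ times the generator. By naturality,
$d_p[x]$ is a scalar multiple of $\pi_px$.
\end{proof}

Let $P_1\subseteq\PP$ be the set of points at which two of the four forms $\ell_{u_i}$
vanish. Define $P_2$ from $\Gamma_2$ in the same way, and put $P=P_1\cup P_2$. If $p\le2$, then $P$ is
empty. If $p=3$, then $P$ consists of the twelve vertices of two generic complete quadrilaterals.

\begin{lemma}\label{th:sheaves}
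The complex $\cL(\Lambda[\Gamma])$ has cohomology sheaves $\cH^j=0$ for $j\ne4,5$, and
$\cH^4\cong\cI_P(8)$. The sheaf $\cH^5$ is zero if $p\le2$ and has length $8$ if $p=3$.
\end{lemma}

\begin{proof}
Let $R_1=\kk[x_v:v\in V_1]$. We first compute the cohomology $H^j$ of the complex
$\Lambda[\Gamma_1]\otimes R_1$ with differential $\sum e_v\otimes x_v$. Give
$e_F\otimes x^a$ the multidegree of the Laurent monomial $x^a/x_F$. In a multidegree $c$ with all $c_v\ge-1$,
put $U=\{v:c_v=-1\}$. The component of the complex in that multidegree consists of the cochains
supported on the faces containing $U$. So
$$H^j_c\cong\widetilde H^{j-1-\abs U}(\lk_{\Gamma_1}U).$$
This is nonzero only in the following cases, and in each of them it is one-dimensional.
\begin{itemize}
\item $j=2$, and $U=\emptyset$ or $U=\{u_i\}$. The link is then homotopy equivalent to a circle,
or is two disjoint edges.
\item $j=3$, and $U=\{a_i,b_i\}$ or $U$ is a facet. The link is then two points, or
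$\{\emptyset\}$.
\end{itemize}
Multiplication by $x_v$ is an isomorphism on the component of multidegree $c$ when $v\notin U$. When $U=\{u_i\}$,
multiplication by $x_{u_i}$ induces the map
$H^1(\Gamma_1,(\Gamma_1)_{V_1-u_i})\to H^1(\Gamma_1)$. This is an isomorphism, because
$(\Gamma_1)_{V_1-u_i}$ is contractible. Hence
$$H^2\cong\sum_ix_{u_i}^{-1}R_1,$$
which is the ideal generated by the four cubics $\prod_{j\ne i}x_{u_j}$, twisted by $4$. The module $H^3$ is a
direct sum of four submodules, the $i$th of which is annihilated by $x_{a_i}$ and $x_{b_i}$.
After the other variables are inverted, this submodule agrees with $R_1/(x_{a_i},x_{b_i})$.

Now substitute $x_v=\ell_v$. At any point of $\PP$, at most $p-1\le2$ of the forms $\ell_v$
vanish, and these form a regular sequence in the local ring. Invert the variables whose forms do not
vanish there. Each $H^j$ then becomes zero, or free of rank one, or the ideal of the two remaining
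variables, or the quotient by that ideal. None of these has higher $\Tor$ with the local
ring, so the substitution commutes with cohomology. Thus
$\cL(\Lambda[\Gamma_1])$ has $\cH^2\cong\cI_{P_1}(4)$. Its only other cohomology is
$\cH^3$, which has length $4$ if $p=3$ and is zero otherwise.

Finally,
$\cL(\Lambda[\Gamma])=\cL(\Lambda[\Gamma_1])\otimes\cL(\Lambda[\Gamma_2])$. At each point of $\PP$,
one of the two factors involves at most one vanishing form. Near that point, this factor is homotopy
equivalent to a line bundle placed in degree $2$. So the K\"unneth map is an isomorphism, and
the lemma follows.
\end{proof}

\begin{lemma}\label{th:cubic}
If $p=3$, then no cubic curve contains $P$. Consequently $\dim H^1(\cI_P(3))=2$.
\end{lemma}

\begin{proof}
For each point of $P_1$, the product of the two forms $\ell_{u_i}$ that are nonzero there
vanishes at the other five points. So $P_1$ imposes six independent conditions on cubics. The
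cubics through $P_1$ are therefore spanned by the four independent products
$\prod_{j\ne i}\ell_{u_j}$, and likewise for $P_2$. We must show that these eight products are
linearly independent.

Independence is an open condition, so we may specialize the second
quadruple of lines. Take four distinct lines through a point $O$ that is not collinear with any two
points of $P_1$. The second four products then form a basis of the cubics with a triple point at $O$.
Over the algebraic closure, such a cubic is a union of at most three lines through $O$. It therefore contains at most three
points of $P_1$, and this proves independence. The last assertion follows because
$\abs P=12$ and $\dim H^0(\cO(3))=10$.
\end{proof}

Let $\nu_d(p)$ be the number of nonfaces of $\Delta(K)$ that have size $d$ and are disjoint from
$[p]$. In particular, $\nu_{19}(0)=320$.

\begin{lemma}\label{th:118}
We have $\nu_{18}(p)\ge64$ for $p=1,2,3$, and
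$$\nu_{19}(1)\ge256,\qquad\nu_{19}(2)\ge192,\qquad\nu_{19}(3)\ge118.$$
\end{lemma}

\begin{proof}
In lexicographic order, the sets that meet $[p]$ precede those that do not. So the leading
set of an element $x$ meets $[p]$ if and only if $x\in(f_1,\dots,f_p)$, that is, if and only if
$\pi_px=0$. Hence $\nu_d(p)$ is the rank of $\pi_p$ on $(J_K)_d$.

Let $M=\Lambda[\Gamma]$. Since $K=\Gamma^*$, multiplication in $\Lambda$ induces perfect pairings between
$(J_K)_d$ and $M_{24-d}$. Transposing, we get
$$\nu_d(p)=\dim\pi_pM_{s-p},\qquad s=24-d.$$
We apply Lemma~\ref{th:bgg}, with $\dim M_5=320$, $\dim M_6=64$ and $M_7=0$. By
Lemma~\ref{th:sheaves} and the second hypercohomology spectral sequence,
$$\dim\HH^s(\cL(M)(-s))\le\dim H^{s-4}(\cI_P(8-s))+\dim H^{s-5}(\cH^5(-s)).$$
For $s=6$ both terms vanish, since $H^2(\cI_P(2))=H^2(\cO(2))=0$ and $\cH^5$ has finite
support. So $\nu_{18}(p)\ge64$. For $s=5$ and $p\le2$, both terms vanish again, and so
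$\nu_{19}(p)\ge320-64p$. For $s=5$ and $p=3$, their sum is $2+8$ by Lemma~\ref{th:cubic}, and so
$\nu_{19}(3)\ge320-192-10=118$.
\end{proof}

\begin{thm}\label{th:counter}
In characteristic zero, the complex $K$ on $24$ vertices defined above satisfies
$$\beta^R_{3,22}(I_{\Delta(K)})\le10<11\le\beta^R_{3,22}(I_{\Delta^s(K)}).$$
In particular, the middle inequality of~\eqref{eq:chain} is false.
\end{thm}

\begin{proof}
Since $\Delta(K)$ is shifted, a nonface $S$ is minimal if and only if $S-\min S$ is a face. So
the number of minimal nonfaces of size $19$ with least element $p$ is
$$\gamma_p=\nu_{19}(p-1)-\nu_{19}(p)-\nu_{18}(p).$$
By~\eqref{eq:stable} and Lemma~\ref{th:118},
\begin{align*}
\beta^R_{3,22}(I_{\Delta(K)})&=10\gamma_1+4\gamma_2+\gamma_3\\
&=10\nu_{19}(0)-6\nu_{19}(1)-3\nu_{19}(2)-\nu_{19}(3)\\
&\qquad-10\nu_{18}(1)-4\nu_{18}(2)-\nu_{18}(3)\\
&\le3200-1536-576-118-960=10.
\end{align*}

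Now let $G=\Gin(I_K)$, a strongly stable ideal with the same Hilbert function as $I_K$. For a monomial $y$, let $\max(y)$ be the largest
index of a variable dividing $y$. The Eliahou--Kervaire formula~\cite{EK} gives
$$\beta^R_{3,22}(I_{\Delta^s(K)})=\beta^R_{3,22}(G)=\sum_y\binom{\max(y)-1}{3},$$
where $y$ runs over the minimal generators of $G$ of degree $19$. It suffices to find
eleven such generators with $\max(y)\ge4$.

Counting the monomials of $I_K$ by their supports, we get
$$\dim G_{18}=64,\qquad\dim G_{19}=320+64\cdot18=1472.$$
For the reverse lexicographic order, taking initial ideals commutes with setting the last
variables to zero~\cite[Proposition~15.12]{Ei}. So the number of monomials of $G_{19}$ with
$\max(y)\le3$ is $\dim\bI_{19}$, which is at most $117$ by Lemma~\ref{th:117}. By strong stability, a
monomial $y\in G_{19}$ that is not a minimal generator is $x_{\max(y)}$ times a monomial of
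$G_{18}$. At most $21\cdot64=1344$ such monomials have $\max(y)\ge4$. This leaves at least
$1472-117-1344=11$ minimal generators with $\max(y)\ge4$.
\end{proof}

We do not know the least number of vertices, or the least dimension, of a complex for which the
middle inequality fails.

\end{document}
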